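\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\elim}{\operatorname*{ess\,lim}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\1{\mathbf{1}}
\def\bff{\mathbf{f}}
\def\bfr{\mathbf{r}}
\def\ep{\varepsilon}
\def\s{\sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Mean fractal curvatures via overlap volumes]{Mean fractal curvatures of random code tree fractals via overlap volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rataj, Winter and Z\"ahle on the existence of the mean Minkowski content and the mean fractal curvatures of random self-similar code tree fractals. The error term in the renewal equation for a curvature of any order is bounded by the error term for the volume. The latter has a sign, and its integrability follows by telescoping. No boundary codes have to be counted, and the uniform open set condition suffices in place of its strong version.
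\end{abstract}

\maketitle

\section{Introduction}

Let $F\subset\R^d$ be a random compact set and $F(\ep)$ its parallel set of radius $\ep$. Write $C_k(F(\ep))$ for the total Lipschitz-Killing curvature of order $k\in\{0,\dots,d\}$, so that $C_d$ is the volume and $C_{d-1}$ is half the surface area. The \emph{mean fractal curvatures} of $F$ are the limits
\begin{equation}\label{limits}
\elim_{\ep\to0}\ep^{D-k}\,\E C_k(F(\ep))\quad\text{and}\quad
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}\,\E C_k(F(\ep))\,\frac{d\ep}{\ep}
\end{equation}
for an appropriate exponent $D$. For $k=d$ one speaks of the mean Minkowski content.

For self-similar sets such limits are obtained from the renewal theorem. The method goes back to Lalley \cite{La88}. It was applied to the Minkowski content by Falconer \cite{Fa95} and Gatzouras \cite{Ga00}, and to curvatures by Winter \cite{Wi08} and Z\"ahle \cite{Za11}. Rataj, Winter and Z\"ahle treated homogeneous random fractals in \cite{RWZ23}. In \cite[Theorem~5.2]{RWZ25} they established the limits \eqref{limits} for code tree fractals with back path independence, a class containing the random recursive, homogeneous and $V$-variable models. Our aim is a simpler proof of this theorem.

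If $F_1,\dots,F_N$ are the first-level pieces of $F$, the main task is to show that the defect
\[
C_k(F(r))-\sum_{i=1}^N C_k(F_i(r))
\]
is small enough in the mean as $r\to0$. In \cite{RWZ23,RWZ25} it is bounded by the number of cylinders of size about $r$ lying near the boundary of the first iterate of the open set. Estimating this number is the hardest part of the proof in \cite{RWZ25}. It takes the strong open set condition, a dimension identity for Markov stops, a family of codes with forbidden subwords and a recursive inequality for its size.

We replace all of this by two observations on the \emph{overlap volume}
\[
W(r):=\sum_{i=1}^N\cL^d(F_i(r))-\cL^d(F(r))\ \ge 0 .
\]
First, averaging the curvature measures over balls of radius $r$ bounds the defect by a constant times $r^{k-d}W(2r)$. Second, the integral of $r^{D-d-1}\E W(r)$ over $[\delta,1]$ telescopes, and the term depending on $\delta$ has the favorable sign. Hence it stays bounded as $\delta\to0$. Both arguments involve only the first level of the tree, and neither uses a separation condition. As a result, the strong open set condition can be dropped from the theorem.

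The renewal framework is that of the papers cited above, and the sign of the overlap term is familiar from the study of the Minkowski content. Curvatures in balls of radius comparable to $r$ were used by Rataj and Z\"ahle \cite{RZ12} in an ergodic approach to deterministic sets. Our bound for such balls (Lemma~\ref{local}) combines Hutchinson's packing argument \cite{Hu81} with a splitting that also occurs in \cite{Wi11} and in the proof of \cite[Lemma~6.1]{RWZ25}. The step we have not seen before is the use of $W$ to control the curvatures of all orders (Lemmas~\ref{defect} and \ref{overlap}).

Section~\ref{sec:prel} lists the results we quote. These are the renewal theorem and general facts on parallel sets of compact sets, all of which are also used in \cite{RWZ25}. Section~\ref{sec:model} describes the model. The theorem is stated in Section~\ref{sec:main}, where we also correct the lattice formula printed in \cite{RWZ25}. Section~\ref{sec:proofs} contains the proofs.

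\section{Preliminaries}\label{sec:prel}

\subsection*{Curvature measures of parallel sets}
Let $\K$ be the space of nonempty compact subsets of $\R^d$. For a bounded set $A$ we denote by $|A|$ its diameter and by $d_A$ its distance function, and we put
\[
A(r):=\{x:\ d_A(x)\le r\},\qquad V_A(r):=\cL^d(A(r)).
\]
By $B(x,r)$ we mean the open ball, and $\kappa_d:=\cL^d(B(0,1))$.

For $A\in\K$ and all $r>0$ set
\[
C_d(A(r),\cdot):=\cL^d(A(r)\cap\cdot),\qquad C_{d-1}(A(r),\cdot):=\tfrac12\cH^{d-1}(\partial A(r)\cap\cdot).
\]
A number $r>0$ is a \emph{regular value} of $d_A$ if no point $x$ with $d_A(x)=r$ lies in the convex hull of its nearest points in $A$. For such $r$ the closure of the complement of $A(r)$ has positive reach \cite{Fu85}, and the curvature measures $C_k(A(r),\cdot)$, $k\le d-2$, are defined. They are finite signed measures concentrated on $\partial A(r)$; see \cite{RZ19} or \cite[Section~2]{RWZ23}. We write $C_k^{\var}(A(r),\cdot)$ for the variation measure and $C_k(A(r))$ for the total mass.

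Fix $k$. We call $r>0$ \emph{admissible} for $A$ if it is a regular value of $d_A$ (when $k\le d-2$), or if $V_A$ is differentiable at $r$ (when $k=d-1$). When $k=d$, every $r$ is admissible. Almost all $r$ are admissible if $k\ge d-1$ \cite{St76} or $d\le3$ \cite{Fu85}. The admissible pairs $(r,A)$ form a Borel set, on which the curvature measures and their variations depend measurably on $(r,A)$; cf.\ \cite[Section~2]{RWZ23}. We use the following properties, the first two whenever the measures involved are defined.

\begin{itemize}
\item[(C1)] \emph{Scaling.} If $f$ is a similarity with ratio $\rho$, then
\[
C_k\big((fA)(\rho r),f(\cdot)\big)=\rho^kC_k(A(r),\cdot).
\]
\item[(C2)] \emph{Locality.} If $G$ is open and $A(r)\cap G=A'(r)\cap G$, then $C_k(A(r),\cdot)$ and $C_k(A'(r),\cdot)$ agree on the Borel subsets of $G$.
\item[(C3)] \emph{Large radii} \cite[Theorem~4.1]{Za11}. For each $\lambda>\sqrt2$ there is a constant $b(\lambda)$, independent of $A$, such that every $r>0$ with $r\ge\lambda|A|$ is a regular value of $d_A$ and satisfies $C_k^{\var}(A(r),\R^d)\le b(\lambda)r^k$.
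\item[(C4)] \emph{Continuity.} The function $r\mapsto C_k(A(r))$ is continuous at each admissible $r$. See \cite[Theorem~6.1]{RWZ23} for $k\le d-2$, and \cite{St76}, \cite[Section~2]{RW10} for $k\ge d-1$.
\end{itemize}

\subsection*{The renewal theorem}
Let $\mu$ be a probability measure on $(0,\infty)$ with finite mean $\eta$. Put $U:=\sum_{n\ge0}\mu^{*n}$ and $g*U(t):=\int g(t-u)\,U(du)$. The measure $\mu$ is \emph{lattice with constant $c$} if $c$ is the largest number with $\mu(c\Z)=1$. In all cases $U([0,t])/t\to1/\eta$ as $t\to\infty$.

Suppose that a Borel function $g:\R\to\R$ vanishes on a left half-line, is continuous almost everywhere, and satisfies $\sum_{n\in\Z}\sup_{[n,n+1]}|g|<\infty$. Then $g$ is directly Riemann integrable, and
\begin{align}
\lim_{t\to\infty}g*U(t)&=\frac1\eta\int_\R g(t)\,dt&&\text{if $\mu$ is non-lattice},\label{ren1}\\
\lim_{n\to\infty}g*U(s+nc)&=\frac c\eta\sum_{m\in\Z}g(s+mc)&&\text{if $\mu$ is lattice with constant $c$}.\label{ren2}
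\end{align}
See \cite[Section~XI.1]{Fe71} and \cite[Section~V.4]{As03}.

\section{Random self-similar code tree fractals}\label{sec:model}

We recall the model of \cite{RWZ25}. Let $\F=(f_1,\dots,f_N)$ be a random nonempty list of similarities of $\R^d$ with $1<\E N<\infty$. Their ratios $r_i$ lie in a fixed interval $[r_{\min},r_{\max}]\subset(0,1)$. We assume the \emph{uniform open set condition} (UOSC): for some deterministic, nonempty, bounded open set $O$, the sets $f_1(O),\dots,f_N(O)$ are almost surely disjoint subsets of $O$.

Let $\Sigma_*$ be a random tree of finite words over $\N$ in which every vertex $\s$ carries a list of similarities $\F_\s=(f_{\s1},\dots,f_{\s N_\s})$. Denote this labeled tree by $\T$, and its labeled subtree rooted at $\s$ by $\T^{[\s]}$. The assumptions are as follows.
\begin{itemize}
\item[(A1)] The root is the empty word and has label $\F$. The children of a vertex $\s$ are $\s1,\dots,\s N_\s$.
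\item[(A2)] \emph{Back path independence.} Whenever $\P(i\le N)>0$, conditionally on $i\le N$ the subtree $\T^{[i]}$ is independent of $f_i$ and distributed as $\T$.
\end{itemize}
By induction, almost surely all labels satisfy the ratio bounds and UOSC.

For $\s=\s_1\dots\s_n\in\Sigma_*$ let $\bff_\s:=f_{\s_1}\circ f_{\s_1\s_2}\circ\dots\circ f_\s$. Let $\bfr_\s$ be its ratio and $O_\s:=\bff_\s(O)$. The \emph{code tree fractal} is
\[
F:=\bigcap_{n\ge1}\ \bigcup_{\s\in\Sigma_*\cap\N^n}\overline{O_\s}.
\]
Let $F^{[\s]}$ be the set built in the same way from $\T^{[\s]}$, and put $F_\s:=\bff_\s(F^{[\s]})\subset\overline{O_\s}$. Then $F=F_1\cup\dots\cup F_N$. Conditioning the $i$-th summand on $i\le N$ and using (A2), we get
\begin{equation}\label{wald}
\E\sum_{i=1}^Nh(r_i,F^{[i]})=\E\sum_{i=1}^N\bar h(r_i),\qquad\text{where }\bar h(\rho):=\E h(\rho,F),
\end{equation}
for every measurable function $h$ that is bounded on $[r_{\min},r_{\max}]\times\{A\in\K:A\subset\overline O\}$.

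\section{Markov stops and the main result}\label{sec:main}

Fix $R>\sqrt2\,|O|$. For $0<r<R$ let $\Sigma(r)$ consist of the first vertex $\s$ on each branch of $\Sigma_*$ with $R\bfr_\s\le r$. For $r\ge R$ let it consist of the root alone. The set $\Sigma(r)$ is finite, the sets $O_\s$ with $\s\in\Sigma(r)$ are disjoint, and for $r<R$ we have
\begin{equation}\label{stop}
F=\bigcup_{\s\in\Sigma(r)}F_\s,\qquad \frac{r_{\min}\,r}{R}<\bfr_\s\le\frac rR\quad\text{for }\s\in\Sigma(r).
\end{equation}
Define the number $D$, the probability measure $\mu$ and its mean $\eta$ by
\[
\E\sum_{i=1}^Nr_i^D=1,\qquad \mu:=\E\sum_{i=1}^Nr_i^D\,\delta_{|\ln r_i|},\qquad \eta:=\E\sum_{i=1}^Nr_i^D|\ln r_i|.
\]

\begin{thm}\label{main}
Let $k\in\{0,\dots,d\}$, and let $F$ be a code tree fractal satisfying {\rm(A1)}, {\rm(A2)} and UOSC. If $k\le d-2$, assume also:
\begin{itemize}
\item[(i)] if $d\ge4$, then almost surely almost all $r>0$ are regular values of $d_F$;
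\item[(ii)] there is a constant $c_k$ such that almost surely, for almost all $r>0$ and all distinct $\s,\tau\in\Sigma(r)$,
\[
C_k^{\var}\big(F(r),O_\s(r)\cap O_\tau(r)\big)\le c_kr^k.
\]
\end{itemize}
Then
\[
R_k(r):=\E C_k(F(r))-\E\sum_{i=1}^N\1\{r\le Rr_i\}\,C_k(F_i(r))
\]
is defined for almost all $r>0$, and the following hold, with absolutely convergent integrals and series.
\begin{itemize}
\item[(I)] If $\mu$ is non-lattice, then
\[
\elim_{\ep\to0}\ep^{D-k}\,\E C_k(F(\ep))=\frac1\eta\int_0^Rr^{D-k-1}R_k(r)\,dr.
\]
\item[(II)] If $\mu$ is lattice with constant $c$, then for almost all $s\in[0,c)$, with $\ep_m:=e^{-(s+mc)}$,
\[
\lim_{n\to\infty}\ep_n^{D-k}\,\E C_k(F(\ep_n))=\frac c\eta\sum_{m\in\Z:\ \ep_m\le R}\ep_m^{D-k}R_k(\ep_m).
\]
\item[(III)] In both cases,
\[
\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\ep^{D-k}\,\E C_k(F(\ep))\,\frac{d\ep}\ep=\frac1\eta\int_0^Rr^{D-k-1}R_k(r)\,dr.
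\]
\end{itemize}
\end{thm}

\begin{rem}
This is \cite[Theorem~5.2]{RWZ25}, with two differences. The hypothesis $\P(F\cap O\neq\emptyset)>0$ made there is not needed. Also, the right-hand side of (II) is printed there with the factor $1/\eta$ and the range $m\ge0$, and both have to be corrected as above.

To see this, take $d=k=1$ and $F=[0,1]$, generated by $x/2$ and $(x+1)/2$, with $O=(0,1)$ and $R=2$. Then $D=1$, $c=\eta=\ln2$, and the limit in (II) is $1$. We have $R_1(r)=-2r$ for $r\le1$ and $R_1(r)=1+2r$ for $r>1$. For $0<s<c$ the terms with $m\ge0$ add up to $-4e^{-s}$, so the printed formula gives a negative number. The term $m=-1$ equals $1+4e^{-s}$, and our formula gives $1$.
\end{rem}

The volume limits remain positive without the strong open set condition; compare \cite[Theorem~5.4]{RWZ25}.

\begin{prop}\label{positive}
Under {\rm(A1)}, {\rm(A2)} and UOSC, $\inf_{0<r\le1}r^{D-d}\,\E V_F(r)>0$.
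\end{prop}

\section{Proofs}\label{sec:proofs}

Given $M>0$, we call a radius $r$ \emph{$M$-good} for $A\in\K$ if it is admissible for $A$ and
\begin{equation}\label{good}
C_k^{\var}(A(r),B(x,r))\le Mr^k\qquad\text{for all }x\in\R^d.
\end{equation}
By (C1), this property is preserved when a similarity is applied to $A$ and $r$ is multiplied by its ratio. It is a Borel property of $(r,A)$, because the left-hand side of \eqref{good} is lower semicontinuous in $x$, so that rational $x$ suffice.

The theorem follows from three lemmas, whose proofs are given after it.

\begin{lem}\label{local}
Under the assumptions of Theorem~\ref{main} there is a constant $M$ such that, almost surely, almost all $r>0$ are $M$-good for $F$.
\end{lem}

\begin{lem}\label{defect}
If $r$ is $M$-good for $A\in\K$, then
\begin{equation}\label{total}
|C_k(A(r))|\le\frac M{\kappa_d}\,r^{k-d}\,V_A(2r).
\end{equation}
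If moreover $A=A_1\cup\dots\cup A_n$ and $r$ is $M$-good for each $A_i\in\K$, then
\begin{equation}\label{key}
\Big|C_k(A(r))-\sum_{i=1}^nC_k(A_i(r))\Big|\le\frac{3M}{\kappa_d}\,r^{k-d}\Big(\sum_{i=1}^nV_{A_i}(2r)-V_A(2r)\Big).
\end{equation}
\end{lem}

\begin{lem}\label{overlap}
The mean overlap volume $w(r):=\E\big(\sum_{i=1}^NV_{F_i}(r)-V_F(r)\big)$ is finite, nonnegative and nondecreasing, and
\[
\int_0^1r^{D-d}\,w(r)\,\frac{dr}r<\infty.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Exceptional radii.} Take $M$ from Lemma~\ref{local}. By (A2), the lemma also applies to each $F^{[i]}$, and by scaling to each $F_i$. Let $T$ be the set of those $r>0$ which, almost surely, are $M$-good for $F,F_1,\dots,F_N$ and differ from $R,Rr_1,\dots,Rr_N$. By Fubini's theorem $T$ has full measure.

For the rest of this proof we set $C_k(A(r)):=0$ when $r$ is not $M$-good for $A$. This changes the expectations in the theorem only for $r\notin T$, which does not affect (I)--(III). By \eqref{total}, $C_k(A(r))$ is now bounded uniformly for $A\subset\overline O$ and $r$ in any compact subset of $(0,\infty)$. As $\E N<\infty$, both $\E C_k(F(r))$ and $R_k(r)$ are locally bounded. By (C4) and dominated convergence along sequences in $T$, the restriction of $R_k$ to $T$ is continuous.

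\emph{The renewal equation.} For $t\in\R$ and $r=e^{-t}$ put
\[
Z(t):=\1\{r\le R\}\,r^{D-k}\,\E C_k(F(r)),\qquad z(t):=\1\{r\le R\}\,r^{D-k}R_k(r).
\]
Since $C_k(F_i(r))=r_i^kC_k(F^{[i]}(r/r_i))$, formula \eqref{wald} gives
\[
Z(t)-z(t)=\E\sum_{i=1}^Nr_i^D\,Z(t-|\ln r_i|)=\int Z(t-u)\,\mu(du),\qquad t\in\R.
\]
The function $Z$ vanishes on a left half-line, and $\mu$ is concentrated on $[|\ln r_{\max}|,\infty)$. So for each $t$ the iteration of this equation terminates, and $Z=z*U$.

\emph{Summability.} Let $T':=\{t:e^{-t}\in T\}$ and $a_n:=\sup\{|z(t)|:t\in T'\cap[n,n+1]\}$. Each $a_n$ is finite, and $a_n=0$ when $n+1<-\ln R$. If $r\in T$ and $r\le Rr_{\min}$, then all indicators in $R_k(r)$ equal $1$, and \eqref{key} yields
\[
r^{D-k}|R_k(r)|\le\frac{3M}{\kappa_d}\,r^{D-d}\,w(2r).
\]
For $r\in[e^{-n-1},e^{-n}]$ and $\rho\in[2e^{-n},2e^{-n+1}]$ we have $2r\le\rho\le2e^2r$. As $w$ is nondecreasing, there is a constant $C$ such that, for all large $n$,
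\[
a_n\le C\int_{2e^{-n}}^{2e^{-n+1}}\rho^{D-d}\,w(\rho)\,\frac{d\rho}\rho.
\]
Hence $\sum_na_n<\infty$ by Lemma~\ref{overlap}.

\emph{The limits.} Put $g(t):=\limsup_{T'\ni t'\to t}z(t')$. Since $z$ restricted to $T'$ is continuous, $g$ equals $z$ on $T'$ and is continuous at every point of $T'$. Also $\sup_{[n,n+1]}|g|\le a_{n-1}+a_n+a_{n+1}$. Thus \eqref{ren1} and \eqref{ren2} apply to $g$.

As $g=z$ almost everywhere, Fubini's theorem gives $Z=g*U$ almost everywhere. Moreover,
\[
\int_\R g(t)\,dt=\int_0^Rr^{D-k-1}R_k(r)\,dr.
\]
Now (I) follows from \eqref{ren1}. For almost all $s$, the progression $s+c\Z$ avoids the null sets just mentioned, so (II) follows from \eqref{ren2}. Finally, as $L\to\infty$,
\[
\frac1L\int_0^LZ(t)\,dt=\int_\R g(y)\,\frac{U([-y,L-y])}{L}\,dy\ \longrightarrow\ \frac1\eta\int_\R g(y)\,dy.
\]
Here dominated convergence applies because an interval of length $L$ has $U$-measure at most $1+L/|\ln r_{\max}|$. This proves (III), since the radii in $(R,1]$, if there are any, contribute only a constant to the integral there.
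\end{proof}

\begin{proof}[Proof of Lemma~\ref{local}]
Almost surely, almost all $r$ are admissible for $F$, by (i) and Section~\ref{sec:prel}. It remains to check \eqref{good}. Write $B:=B(x,r)$. For $k=d$ take $M=\kappa_d$.

For $k=d-1$ we subdivide as in \cite[Section~2]{RW10}. The set $F\cap\overline{B(x,2r)}$ is a union of at most $n_d$ compact sets $A_j$ of diameter at most $r/2$, where $n_d$ depends only on $d$. Inside $B$, the set $F(r)$ coincides with $\bigcup_jA_j(r)$. Hence $\partial F(r)\cap B\subset\bigcup_j\partial A_j(r)$, and (C3) gives \eqref{good} with $M=n_d\,b(2)$.

Let $k\le d-2$, put $\lambda:=R/|O|>\sqrt2$, and let $r$ be a regular value for which (ii) holds. If $r\ge R$, then (C3) applies directly to $F$. If $r<R$, let $I$ be the set of $\s\in\Sigma(r)$ for which $O_\s(r)$ meets $B$. By \eqref{stop}, the disjoint sets $O_\s$, $\s\in I$, have diameter at most $r/\lambda$, so they lie in $B(x,3r)$. Each has volume at least $(r_{\min}r/R)^d\cL^d(O)$. Therefore
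\[
\#I\le\Gamma:=\kappa_d\,(3R/r_{\min})^d/\cL^d(O).
\]
For $\s\in I$, the sets $F(r)$ and $F_\s(r)$ coincide in the open set
\[
G_\s:=B\setminus\bigcup_{\tau\in I\setminus\{\s\}}O_\tau(r).
\]
Since $r\ge\lambda|F_\s|$, (C2) and (C3) give $C_k^{\var}(F(r),G_\s)\le b(\lambda)r^k$. Every point of $F(r)\cap B$ lies in some $G_\s$ or in some $O_\s(r)\cap O_\tau(r)$ with distinct $\s,\tau\in I$. By (ii), \eqref{good} holds with $M=\Gamma b(\lambda)+\Gamma^2c_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{defect}]
For any finite signed measure $\nu$ on $\R^d$, Fubini's theorem gives
\begin{equation}\label{average}
\kappa_dr^d\,\nu(\R^d)=\int\nu(B(x,r))\,dx.
\end{equation}
If $x\notin A(2r)$, then $B(x,r)$ misses $A(r)$. So the choice $\nu=C_k(A(r),\cdot)$ proves \eqref{total}.

Now take $\nu:=C_k(A(r),\cdot)-\sum_iC_k(A_i(r),\cdot)$, and let $\ell(x)$ be the number of indices $i$ with $x\in A_i(2r)$. For all other indices, $A_i(r)$ misses $B(x,r)$. If $\ell(x)\le1$, then $\nu(B(x,r))=0$ by (C2). If $\ell(x)\ge2$, then
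\[
|\nu(B(x,r))|\le(\ell(x)+1)Mr^k\le3(\ell(x)-1)Mr^k.
\]
Insert these bounds into \eqref{average} and note that
\begin{equation}\label{mult}
\int(\ell(x)-1)_+\,dx=\sum_{i=1}^nV_{A_i}(2r)-V_A(2r).
\end{equation}
This gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{overlap}]
Identity \eqref{mult} holds for all compact sets and all radii, and $\ell(x)$ is nondecreasing in the radius. Hence $w$ is nonnegative and nondecreasing. It is finite because $\E N<\infty$ and $F\subset\overline O$.

The function $v(r):=r^{D-d}\,\E V_F(r)$ is nonnegative and locally bounded on $(0,\infty)$. By scaling, \eqref{wald} and the definition of $D$,
\[
r^{D-d}\,w(r)=\E\sum_{i=1}^Nr_i^D\,\big(v(r/r_i)-v(r)\big).
\]
For $0<\delta<1$, integration gives
\begin{align*}
\int_\delta^1r^{D-d}\,w(r)\,\frac{dr}r
&=\E\sum_{i=1}^Nr_i^D\bigg(\int_1^{1/r_i}v(r)\,\frac{dr}r-\int_\delta^{\delta/r_i}v(r)\,\frac{dr}r\bigg)\\
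&\le\int_1^{1/r_{\min}}v(r)\,\frac{dr}r.
\end{align*}
The last integral is finite and does not depend on $\delta$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{positive}]
Put $u(r):=r^{D-d}\,\E\cL^d(F(r)\cap O)$. The sets $f_i(F^{[i]}(r/r_i)\cap O)$ are disjoint subsets of $F(r)\cap O$, so \eqref{wald} gives
\[
u(r)\ge\E\sum_{i=1}^Nr_i^D\,u(r/r_i).
\]
Since $\emptyset\ne F\subset\overline O$, the set $F(1)\cap O$ has interior points. Thus $u\ge a$ on $[1,1/r_{\min}]$ for some $a>0$. By induction on $n$, the displayed inequality extends this bound to $[r_{\max}^n,1/r_{\min}]$ for all $n$.
\end{proof}

\begin{rem}
Apart from the boundedness of $F$, the proof of Theorem~\ref{main} uses UOSC only in Lemma~\ref{local}, and there only for $k\le d-2$. Hence (I)--(III) hold, with any $R>0$, for every uniformly bounded random compact set $F=\bigcup_if_i(F^{[i]})$ such that, given $i\le N$, the set $F^{[i]}$ is independent of $f_i$ and distributed as $F$. The assumptions on $N$ and on the ratios are kept. For $k\le d-2$ one assumes the conclusion of Lemma~\ref{local}, and for $k\ge d-1$ nothing more is required. Without separation the limits may vanish.

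The method gives summability of the error term, which is what the renewal theorem needs, but not the power decay in \cite[Lemma~6.1]{RWZ25}. We have not considered the variants of the theorem indicated in \cite[Remarks~5.3 and 6.4]{RWZ25}.
\end{rem}

\end{document}
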